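# Stability Thresholds of Fundamental Solitons in Triangular, Square and Honeycomb Lattices with the Cubic Nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the fundamental soliton of the cubic discrete nonlinear Schrödinger equation loses its stability on the infinite triangular, square and honeycomb lattices. The soliton is continued from the anti-continuum limit through an explicit range of couplings, in which its norm has exactly one turning point. It is nonlinearly stable below this point and unstable above it. At unit frequency the three thresholds lie in the disjoint intervals (0.602, 0.650), (0.909, 1.076) and (1.369, 1.695), which proves their ordering by coordination number. This ordering is not a general law: there are doubly periodic lattices with six neighbors per site and arbitrarily long stability intervals. We also obtain the asymptotic form of the stability boundary in the presence of a weak long-range interaction.

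## I. INTRODUCTION

The discrete nonlinear Schrödinger (DNLS) equation is the basic model for intrinsic localized modes (ILMs) in waveguide arrays and other nonlinear lattices. Its fundamental ILM is obtained by continuing a single excited site from the anti-continuum limit [2], and it is stable near that limit [3]. In two dimensions the cubic model has an excitation threshold [4,5], and the ILM is observed to become unstable as the coupling $C$ grows.

Kevrekidis, Malomed and Gaididei [1] located this instability numerically at $C\approx0.63$, $1$ and $1.505$ for the triangular (TA), square (SQ) and honeycomb (HC) lattices. They attributed the ordering to the coordination number. They also found that a long-range interaction with the same sign as $C$ promotes the instability.

The closest later work is that of Kevrekidis and Yang [6], who computed the turning points of the norm to high precision on finite pieces of ten lattices. They proved spectral stability for sufficiently weak coupling. They also showed that a transition occurs on a finite lattice *provided that* the branch can be continued to a point where the norm has negative slope. To our knowledge, the continuation up to the threshold, the existence and uniqueness of the transition, and the ordering have not been proved.

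The present work supplies these proofs on the infinite lattices. Section II treats the nearest-neighbor model. Its main ingredient is an inequality that forces every turning point in the relevant range to be a strict minimum, so that only two signs per lattice need to be determined. In Section III we show that the coordination number alone gives no upper bound on the threshold, and we derive the long-range stability boundary.

The use of lattice Green functions to eliminate the surrounding sites is familiar from the theory of nonlinear impurities, including on Bethe lattices [7,8]. There the host lattice is linear. Here the nonlinearity is retained at every site.

## II. FUNDAMENTAL ILMs WITH NEAREST-NEIGHBOR COUPLING

### A. The model and the main result

Let $A$ be the adjacency operator of a lattice with coordination number $k$. The model of Ref. [1] is

$$i\partial_t\psi=-C(A-k)\psi-|\psi|^2\psi-{\bf K}*\psi. \tag{1}$$

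We set ${\bf K}=0$ until Section III C. The substitution $\psi=\sqrt C\,e^{i\Lambda t}u$, with real $u\in\ell^2$, gives

$$(z-A)u=u^3,\qquad z=k+\Lambda/C. \tag{2}$$

For large $z$, the implicit function theorem gives a unique solution with $u/\sqrt z$ close to $\delta_o$, where $o$ is the central site. Its continuation in $z$ is the *fundamental ILM*. It is invariant under the lattice symmetries that fix $o$.

Put $N=\|u\|_2^2$, $L_-=z-A-u^2$ and $L_+=z-A-3u^2$. The derivative $N'=dN/dz$ equals the derivative of the physical norm $CN$ with respect to $\Lambda$. Consider the condition

> **(H)** $L_-\ge0$ with kernel spanned by $u$, and $L_+$ is invertible with exactly one negative eigenvalue.

The essential spectra of $L_\pm$ are positive throughout this paper. We use the standard criterion [9,10], valid under (H):

- If $N'>0$, the ILM is orbitally stable. That is, solutions that start $\ell^2$-close to it remain close, up to a phase, for all time.
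- If $N'<0$, it is orbitally unstable, and the linearization has exactly one pair of nonzero real eigenvalues.

**Theorem 1.** *Let $\Lambda=1$. On each of the three lattices the fundamental ILM continues analytically to all $0<C\le C_{\max}$, is positive, and satisfies (H). In this range $N'$ has exactly one zero $C_{\rm cr}$, and the zero is simple. The ILM is orbitally stable for $C<C_{\rm cr}$. It is linearly and orbitally unstable for $C_{\rm cr}<C\le C_{\max}$. The constants are as follows.*

| Lattice | $k$ | $C_{\max}$ | Enclosure |
|---|---|---|---|
| TA | 6 | $1/1.25$ | $1/1.66<C_{\rm cr}<1/1.54$ |
| SQ | 4 | $1/0.85$ | $1/1.10<C_{\rm cr}<1/0.93$ |
| HC | 3 | $1/0.59$ | $1/0.73<C_{\rm cr}<1/0.59$ |

*In particular, $C_{\rm cr}^{\rm TA}<C_{\rm cr}^{\rm SQ}<C_{\rm cr}^{\rm HC}$.*

In these units the numerical values of Ref. [6] are $0.631$, $1.002$ and $1.505$. All three lie inside the enclosures.

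For later use we treat a fourth lattice at the same time: the Bethe lattice (regular tree) with $k=6$.

### B. Reduction to the central site and its neighbors

Let $B$ be the set of the $k$ neighbors of $o$. They are equivalent by symmetry, and each has $c$ neighbors within $B$. Here $c=2$ for TA and $c=0$ otherwise. Let $T$ be the set of all sites outside $\{o\}\cup B$, and let $A_T$ be the restriction of $A$ to $T$. For $x\in T$, let $f(x)$ be the number of neighbors of $x$ in $B$.

We have $\|A\|\le\varrho$, with $\varrho=k$ for the planar lattices and $\varrho=4.5>2\sqrt5$ for the Bethe lattice. Throughout, $z>1+3k/4$, which implies $z^2>3k$.

Consider a symmetric solution with $u_o=a>0$, $u|_B=w>0$, and $u^2\le\varepsilon$ on $T$, where $z-3\varepsilon>\varrho$. On $T$ define

$$D_T=z-A_T-3u^2,\qquad v=(z-A_T-u^2)^{-1}f,\qquad g=D_T^{-1}f.$$

The Neumann series of these inverses have nonnegative entries. Hence $0<v\le g$, and $u|_T=wv$ is positive. Set $r=w/a$ and

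$$\sigma=\frac{\langle f,v\rangle}{k},\quad \tau=\frac{\langle f,g\rangle}{k},\quad \xi=1+\frac{\langle g,v\rangle}{k},\quad Z=\frac{\langle v,D_T^{-1}v\rangle}{k}.$$

Equation (2) at $o$ and on $B$ becomes

$$a^2=z-kr,\qquad w^2=r^2(z-kr),\qquad \frac1r+w^2=z-c-\sigma. \tag{3}$$

In particular $r>1/z$. Finally, put

$$\mu=z-c-\tau-3w^2,\qquad \nu=3a^2-z=2z-3kr,\qquad Y=r\nu .$$

The function $Y(r)=r(2z-3kr)$ is concave, with $Y(1/z)=2-3k/z^2$ and $Y(1/2)=z-3k/4$. Therefore

$$Y(r)>1\quad\text{for } 1/z\le r\le1/2. \tag{4}$$

A dot will denote $d/dz$.

**Lemma 1.** *Suppose that $r\le1/2$ and $\mu>0$. Then (H) holds, $\dot u_x<0$ for every $x\ne o$, and*

$$N'=\frac{2a^2\,\Theta}{\nu\mu+k},\qquad \Theta=\mu(1-krYZ)-kr\xi(\xi Y-2)-k^2r^2Z. \tag{5}$$

*Proof.* The assertion about $L_-$ follows from $L_-u=0$, $u>0$ and the Perron–Frobenius theorem.

Let $D$ be the restriction of $L_+$ to the sites other than $o$. The positive function $\tilde g$ that equals $1$ on $B$ and $g$ on $T$ satisfies $D\tilde g=\mu\mathbf 1_B$. Suppose that the bottom $\lambda$ of the spectrum of $D$ is nonpositive. Then it is an eigenvalue with an eigenfunction $\phi\ge0$, and

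$$\lambda\langle\phi,\tilde g\rangle=\mu\sum_B\phi .$$

The right side is positive, because $D_T>0$ prevents $\phi$ from being supported in $T$. This is a contradiction.

Thus $L_+$ is positive definite on a subspace of codimension one, with no symmetry restriction. Since $\langle u,L_+u\rangle=-2\sum u^4<0$, the min-max principle gives (H).

Next, $L_+\dot u=-u$. Written on $T$, on $B$ and at $o$, this equation gives

$$\dot u|_T=\dot w\,g-wD_T^{-1}v,\qquad \mu\dot w-\dot a=-w\xi,\qquad \nu\dot a+k\dot w=a.$$

Consequently

$$\dot a=a\,\frac{\mu+kr\xi}{\nu\mu+k},\qquad \dot w=a\,\frac{1-\xi Y}{\nu\mu+k}. \tag{6}$$

By (4), $\dot w<0$, and then $\dot u|_T<0$. Substituting (6) into

$$N'/2=\langle u,\dot u\rangle=a\dot a+kw\xi\dot w-kw^2Z$$

gives (5). ∎

### C. Uniqueness of the turning point

Define

$$\Omega(r,\xi)=kr^3\left[k\xi(\xi-r^2)-1\right].$$

For $k\ge3$, $\xi\ge1$ and $0<r\le1/2$, this function increases in both variables. For the variable $r$, this follows from $\partial_r\Omega=kr^2(3k\xi^2-3-5k\xi r^2)>0$.

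**Lemma 2.** *In the setting of Lemma 1, suppose that $\Omega(r,\xi)<\mu$. If $N'=0$, then $N''>0$.*

*Proof.* Differentiating $L_+\dot u=-u$ gives $L_+\ddot u=-2\dot u+6u\dot u^2$. Since $\langle u,\ddot u\rangle=-\langle\dot u,L_+\ddot u\rangle$, we obtain the identity

$$N''=6\sum_x\dot u_x^2\,(1-2u_x\dot u_x). \tag{7}$$

For $x\neq o$ the factor in parentheses exceeds $1$, by Lemma 1.

If $N'=0$, then $a\dot a=\sum_{x\ne o}u_x|\dot u_x|$. Since $v\le g$, we also have $\sum_{x\ne o}u_x^2\le kw^2\xi$. The Cauchy–Schwarz inequality therefore gives $\sum_{x\ne o}\dot u_x^2\ge\dot a^2/(kr^2\xi)$. Hence

$$N''\ge6\dot a^2\left[\frac1{kr^2\xi}-(2a\dot a-1)\right]. \tag{8}$$

By (3), $1/r-\mu=2w^2+\tau-\sigma\ge2w^2$. Using $\nu=2a^2-kr$, we find

$$\nu\mu+k=2a^2\mu+k(1-r\mu)\ge2a^2(\mu+kr^3).$$

Equation (6) now yields

$$2a\dot a-1\le \frac{kr(\xi-r^2)}{\mu+kr^3}.$$

So the bracket in (8) is positive when $k^2r^3\xi(\xi-r^2)<\mu+kr^3$. This is the hypothesis $\Omega<\mu$. Also $\dot a>0$ by (6). ∎

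On an interval where the hypotheses of Lemma 2 hold, $N'$ can cross zero only upward. It therefore has at most one zero there.

### D. Continuation from the anti-continuum limit

All the required bounds come from the linear lattice at a single value $\zeta>\varrho$ of the spectral parameter. Put

$$R(\zeta)=(\zeta-A_T)^{-1},\qquad S_n=\frac{\langle f,R(\zeta)^{n+1}f\rangle}{k},\qquad \gamma=\zeta-\varrho .$$

Choose $z_0$ and $\varepsilon$ with $z_0-3\varepsilon>\varrho$, and set $\kappa_j=\gamma/(z_0-j\varepsilon-\varrho)$ for $j=1,3$.

**Lemma 3.** *If $z\ge z_0$ and $u^2\le\varepsilon$ on $T$, then*

$$\begin{aligned}
\sigma&\le S_0+(\kappa_1-1)\gamma S_1, &\tau&\le S_0+(\kappa_3-1)\gamma S_1,\\
\xi&\le1+S_1+(\kappa_1\kappa_3-1)\gamma S_2, &Z&\le S_2+(\kappa_1^2\kappa_3-1)\gamma S_2^2/S_1 .
\end{aligned} \tag{9}$$

*The last bound is asserted only when $\kappa_1^2\kappa_3\le1$. At $z=\zeta$ we also have*

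$$\sigma,\tau\ge S_0,\qquad \xi\ge1+S_1,\qquad Z\ge S_2. \tag{10}$$

*Proof.* The Neumann series give the entrywise inequalities

$$R(z)\le(z-A_T-ju^2)^{-1}\le R(z_0-j\varepsilon),\qquad j=1,3.$$

The left inequality proves (10).

For the upper bounds, write $R(z_0-j\varepsilon)=R(\zeta)\,\phi_j(R(\zeta))$, where

$$\phi_j(y)=[1+(z_0-j\varepsilon-\zeta)y]^{-1}.$$

The spectrum of $R(\zeta)$ lies in $[0,1/\gamma]$. On this interval $\phi_j$ is log-convex, with $\phi_j(0)=1$ and $\phi_j(1/\gamma)=\kappa_j$. Any product of these functions is convex, so it lies below its chord $1+(\kappa-1)\gamma y$, where $\kappa$ is the corresponding product of the $\kappa_j$.

Apply this to $\phi_1$, $\phi_3$, $\phi_1\phi_3$ and $\phi_1^2\phi_3$, using the spectral theorem. For the last bound also use $S_3\ge S_2^2/S_1$. ∎

Let $\bar\sigma,\bar\tau,\bar\xi,\bar Z$ be numbers at least as large as the right sides in (9). We also need a pointwise bound for $H=R(z_0-\varepsilon)f$, which dominates $v$ and satisfies $\langle f,H\rangle\le k\bar\sigma$. On the planar lattices assume $z_0-\varepsilon>k$, which is implied by $z_0-3\varepsilon>\varrho$. We claim that $H\le M$, where

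$$M=\frac{\bar\sigma-1/z_0}{2}\ \ \text{(TA, SQ)},\qquad M=\frac{\bar\sigma}{k-1}\ \ \text{(HC, Bethe)}. \tag{11}$$

On the planar lattices, the maximum principle shows that $H<1$ and that $H$ attains its maximum where $f>0$, that is, at graph distance two from $o$. On the Bethe lattice the maximum is also attained there, since $H$ decreases geometrically with the distance.

For HC and Bethe, these $k(k-1)$ sites are equivalent and have $f=1$. This proves the claim in those cases.

For TA and SQ there are two orbits, represented by $(1,1)$ and $(2,0)$ in the standard basis (with angle $60^\circ$ for TA). The corresponding values of $f$ are $2$ and $1$. Subtracting the equations for $H$ at these two sites gives

$$(z_0-\varepsilon+c)(H_{11}-H_{20})=1-H_{30}>0.$$

So $H_{11}$ is the maximum. The claim follows from $2H_{11}+H_{20}\le\bar\sigma$ and $H_{20}\ge1/z_0$.

**Lemma 4.** *Let $0<\bar r\le1/2$ and $\bar w^2=\bar r^2(z_0-k\bar r)$. Suppose that*

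$$\frac1{\bar r}+\bar w^2<z_0-c-\bar\sigma,\qquad M^2\bar w^2<\varepsilon,\qquad \underline\mu:=z_0-c-\bar\tau-3\bar w^2>0. \tag{12}$$

*Then the fundamental ILM continues analytically to all $z\ge z_0$. It satisfies $r<\bar r$, $\mu\ge\underline\mu$ and the bounds (9).*

*Proof.* Consider a symmetric solution at some $z\ge z_0$ with

$$a>0,\qquad 0<w\le\bar w,\qquad u^2\le\varepsilon\ \text{ on } T. \tag{13}$$

We show that the two weak inequalities are in fact strict. By (3) and (12),

$$r<\rho(z):=(z-z_0+1/\bar r)^{-1}\le\bar r.$$

The expression $r^2(z-kr)$ increases in $r$ on $(0,1/2]$, so $w^2<\rho^2(z-k\rho)$. The right side equals $\bar w^2$ at $z=z_0$. Its derivative in $z$ is $\rho^2[1-Y(\rho)]$, which is negative by (4), because $1/z\le\rho\le1/2$.

Hence $w<\bar w$. On $T$ we get $u^2\le w^2H^2\le M^2\bar w^2<\varepsilon$. Moreover $\mu\ge\underline\mu>0$, so $L_+$ is invertible by Lemma 1.

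Conditions (13) hold for large $z$, where $w=O(z^{-1/2})$ and $u|_T=O(z^{-3/2})$. By the preceding paragraph and the implicit function theorem, they persist under local continuation.

On a bounded interval of $z$, solutions obeying (13) are dominated by a fixed $\ell^2$ function, since $u|_T\le\bar wH$. They therefore form a precompact set. Their limits again obey (13), because $a^2\ge z-k/2$ and $r\ge1/z$. Thus the continuation cannot stop before reaching $z_0$. ∎

### E. The thresholds

Let $b(\zeta)=1/\langle\delta_o,(\zeta-A)^{-1}\delta_o\rangle$ and $s=\zeta-b$. The Schur complement formula gives $b=\zeta-k/(\zeta-c-S_0)$. Since $S_1=-S_0'$ and $S_2=S_0''/2$,

$$S_0=\zeta-c-\frac ks,\qquad S_1=\frac{k(b'-1)}{s^2}-1,\qquad S_2=\frac k{s^2}\left[-\frac{b''}2-\frac{(b'-1)^2}s\right]. \tag{14}$$

The Green functions of the planar lattices are classical elliptic integrals [11,12]. In terms of the arithmetic-geometric mean,

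$$b_{\rm SQ}={\rm agm}\big(\zeta,\sqrt{\zeta^2-16}\big),\qquad b_{\rm TA}=m\big(\sqrt{\zeta+3}\big),\qquad b_{\rm HC}=m(\zeta)/\zeta,$$

$$m(y)={\rm agm}\Big(\sqrt{(y-1)^3(y+3)},\ \sqrt{(y+1)^3(y-3)}\Big).$$

In the iteration $(p,q)\mapsto((p+q)/2,\sqrt{pq})$, each pair encloses the limit. The new logarithmic derivatives are convex combinations of the old ones, so each pair of logarithmic derivatives also encloses that of the limit. Three steps suffice for the accuracy stated below.

The second derivative follows from Legendre's equation. For $1/b$ it reads $[P\,(1/b)']'+\zeta/b=0$, with

$$P_{\rm SQ}=\zeta(\zeta^2-16),\qquad P_{\rm TA}=(\zeta-6)(\zeta+2)(\zeta+3).$$

For HC we use $b_{\rm HC}(\zeta)=b_{\rm TA}(\zeta^2-3)/\zeta$. For the Bethe lattice, $S_0=(\zeta-\sqrt{\zeta^2-20})/2$.

**Table I.** Linear data. The errors are below $5\cdot10^{-6}$ in $b,b',b''$ and below $10^{-4}$ in $S_n$.

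| | $\zeta$ | $b$ | $b'$ | $b''$ | $S_0$ | $S_1$ | $S_2$ |
|---|---|---|---|---|---|---|---|
| TA | 7.54 | 6.212574 | 1.370622 | −0.256445 | 1.0200 | 0.2620 | 0.0843 |
| SQ | 4.93 | 3.837286 | 1.428965 | −0.460077 | 1.2694 | 0.4370 | 0.2065 |
| HC | 3.59 | 2.523225 | 1.548315 | −0.830392 | 0.7778 | 0.4455 | 0.3516 |
| Bethe | 5.25 | | | | 1.2500 | 0.4545 | 0.2404 |

**Table II.** The first three rows are choices. The others follow by direct substitution, allowing for the errors in Table I. The rows $\underline\mu$ and $\underline\Theta$ are rounded down, and the other derived rows are rounded up. The quantities $\bar Y$ and $\underline\Theta$ are defined in the proof below.

| | TA₁ | TA₂ | SQ₁ | SQ₂ | HC₁ | HC₂ | Bethe |
|---|---|---|---|---|---|---|---|
| $z_0$ | 7.25 | 7.66 | 4.85 | 5.10 | 3.59 | 3.73 | 6 |
| $\varepsilon$ | 0.12 | 0.07 | 0.14 | 0.09 | 0.07 | 0.054 | 0.02 |
| $\bar r$ | 0.273 | 0.232 | 0.325 | 0.283 | 0.424 | 0.384 | 0.213 |
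| $\bar w^2$ | 0.4183 | 0.3374 | 0.3750 | 0.3178 | 0.4168 | 0.3802 | 0.2143 |
| $\bar\sigma$ | 1.167 | 1.008 | 1.396 | 1.238 | 0.814 | 0.745 | 1.083 |
| $\bar\tau$ | 1.315 | 1.046 | 1.743 | 1.319 | 0.924 | 0.789 | 1.087 |
| $\bar\xi$ | 1.439 | 1.266 | 1.790 | 1.444 | 1.604 | 1.427 | 1.322 |
| $M$ | 0.515 | 0.439 | 0.595 | 0.521 | 0.407 | 0.373 | 0.217 |
| $1/\bar r+\bar w^2$ | 4.082 | 4.648 | 3.452 | 3.852 | 2.7753 | 2.9844 | 4.910 |
| $M^2\bar w^2$ | 0.111 | 0.066 | 0.133 | 0.087 | 0.0691 | 0.053 | 0.011 |
| $\underline\mu$ | 2.680 | 3.601 | 1.982 | 2.827 | 1.415 | 1.800 | 4.270 |
| $\Omega(\bar r,\bar\xi)$ | 1.32 | | 1.52 | | 1.34 | | 0.53 |
| $\bar Z$ | | 0.085 | | 0.203 | | 0.318 | 0.158 |
| $\bar Y$ | | 2.586 | | 1.926 | | 1.538 | 1.740 |
| $\underline\Theta$ | | 0.08 | | 0.03 | | 0.04 | 1.9 |

*Proof of Theorem 1.*

**Existence and uniqueness.** Every column of Table II satisfies (12). In the columns with subscript 1 we also have $\Omega(\bar r,\bar\xi)<\underline\mu$. By Lemmas 1, 2 and 4, the ILM exists for all $z\ge z_0$ and satisfies (H). Moreover, $N'$ has at most one zero there, at which $N''>0$. These values of $z_0$ equal $k+1/C_{\max}$.

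**A stable point.** Take $z=z_0$ in a column with subscript 2. There $\kappa_1^2\kappa_3\le1$, so all four bounds (9) apply. Also $\bar r<z_0/(3k)$, so $Y\le\bar Y:=Y(\bar r)$. Since $k\bar r\bar Y\bar Z<1$ and $\bar\xi\bar Y>2$, Eq. (5) gives

$$\Theta\ge\underline\Theta:=\underline\mu(1-k\bar r\bar Y\bar Z)-k\bar r\bar\xi(\bar\xi\bar Y-2)-k^2\bar r^2\bar Z>0. \tag{15}$$

Thus $N'>0$ at $z=7.66$, $5.10$ and $3.73$, respectively.

**An unstable point.** Take $z=\zeta$, and take $\bar r$ from the column with subscript 1. The function $F(r)=1/r+r^2(\zeta-kr)$ decreases on $(0,\bar r]$, because $F'=Y-r^{-2}$ and $r^2Y\le\bar r^2\zeta^2/(3k)<1$.

By (3) and (10), $F(r)\le\zeta-c-S_0$. Hence $r>r_-$ whenever $r_-\le\bar r$ and $F(r_-)>\zeta-c-S_0$. It follows that

$$\mu\le\mu_+:=\zeta-c-S_0-3r_-^2(\zeta-kr_-),\qquad Y\ge Y_-:=\min\{Y(r_-),Y(\bar r)\},$$

where the second bound uses the concavity of $Y$. The lower bounds $\xi_-$ and $Z_-$ come from (10). With outward rounding we obtain:

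| | $\zeta-c-S_0\le$ | $r_-$ | $F(r_-)\ge$ | $\mu_+$ | $Y_-$ | $\xi_-$ | $Z_-$ | $\Theta<$ |
|---|---|---|---|---|---|---|---|---|
| TA | 4.5201 | 0.239 | 4.532 | 3.474 | 2.575 | 1.2619 | 0.0842 | −0.03 |
| SQ | 3.6607 | 0.300 | 3.669 | 2.654 | 1.878 | 1.4369 | 0.2064 | −0.08 |
| HC | 2.8123 | 0.415 | 2.813 | 1.601 | 1.426 | 1.4454 | 0.3515 | −0.05 |

The last column follows from

$$\Theta\le\mu_+(1-kr_-Y_-Z_-)-kr_-\xi_-(\xi_-Y_--2)-k^2r_-^2Z_-,$$

which is valid because both parentheses are positive. Thus $N'<0$ at $z=7.54$, $4.93$ and $3.59$, respectively.

On each lattice, the unique zero of $N'$ lies between the unstable point and the stable point. The relation $C=1/(z-k)$ and the stability criterion complete the proof. ∎

## III. OTHER GEOMETRIES AND LONG-RANGE INTERACTIONS

### A. A convenient form of the stability criterion

Write the stationary equation as $u=Gu^3$, where $G$ is the inverse of its positive definite linear part. Let $Q=uGu$, with $u$ acting by multiplication. This operator is compact and nonnegative, and $Qu^2=u^2$.

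By the Birman–Schwinger principle, the number of nonpositive eigenvalues of $G^{-1}-\lambda u^2$ equals the number of eigenvalues of $\lambda Q$ that are at least $1$. Thus (H) holds exactly when the second largest eigenvalue of $Q$ is less than $1/3$. This condition persists under small perturbations of $Q$ in norm.

The resolvent identity for $L_+^{-1}$ gives

$$-\frac{N'}2=\langle u,Gu\rangle+3\langle p,(1-3Q)^{-1}p\rangle,\qquad p=u\cdot(Gu). \tag{16}$$

### B. The role of the coordination number

The numerical data of Ref. [6] show differences between lattices with equal $k$. The next result shows that such differences can be arbitrarily large.

**Theorem 2.** *Let $\Lambda=1$.*

*(a) On the Bethe lattice with $k=6$, the fundamental ILM exists and is orbitally stable for every $C>0$.*

*(b) For every $C_0$ there is a connected, doubly periodic lattice with $k=6$ and all sites equivalent, on which the fundamental ILM exists and is orbitally stable for all $0<C\le C_0$.*

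The lattices in (b) have large unit cells, and their bonds are allowed to cross.

*Proof.* (a) The last column of Table II satisfies (12) and $\Omega<\underline\mu$. It also satisfies the conditions used in (15). So the branch exists for all $z\ge6$, and $N'(6)>0$. By Lemma 2, $N'>0$ for all $z\ge6$, which covers every $C>0$.

(b) The free group on generators $s_1,s_2,s_3$ is residually finite. Hence it has a finite quotient $\mathcal F_n$ into which its ball of radius $n+1$ injects.

Map the free group to $\mathcal F_n\times\mathbb Z^2$ by sending the generators to their classes in $\mathcal F_n$, paired with $(1,0)$, $(0,1)$ and $(0,0)$, respectively. Let $\Gamma_n$ be the Cayley graph of the image. It is connected, 6-regular and vertex-transitive. The image contains $\{1\}\times(|\mathcal F_n|\mathbb Z)^2$ with finite index, so $\Gamma_n$ is doubly periodic. It agrees with the Bethe lattice within distance $n$ of $o$.

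There is a $z_1$, common to all 6-regular graphs, such that for $z\ge z_1$ the anti-continuum construction applies, $Q$ is close to the projection onto $\delta_o$, and $N'$ is close to $1$. It remains to treat the compact interval $I=[6+1/C_0,z_1]$.

Identify the sites of $\Gamma_n$ with those of the Bethe lattice by a bijection that preserves the common ball. Then $A_n\to A$ strongly and $\|A_n\|\le6$. By the Neumann series, $G_n=(z-A_n)^{-1}\to G$ strongly, uniformly on $I$.

Let $u$ be the Bethe solution. Then $u-G_nu^3\to0$ in $\ell^2$. Multiplication by $u^2$ is compact, so $1-3G_nu^2$ converges in norm to the invertible operator $GL_+$. The second derivatives of the maps $u\mapsto u-G_nu^3$ are locally bounded, uniformly in $n$.

The implicit function theorem now gives branches $u_n\to u$ in $\ell^2$, uniformly on $I$. By local uniqueness they join the anti-continuum branches at $z_1$. Compactness also gives $Q_n\to Q$ in norm, and (16) gives $N_n'\to N'$ uniformly on $I$. Hence (H) and $N_n'>0$ hold on $I$ for large $n$. ∎

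### C. ILMs with the long-range interaction

Consider the TA or SQ lattice, with sites $x=(n,m)$ and $|x|=\sqrt{n^2+m^2}$ as in Ref. [1]. The kernel used there is

$${\bf K}(x)=F_0K_0(\beta|x|),\qquad x\ne0,$$

where $K_0$ is the modified Bessel function and $\beta=\alpha/\sqrt C$ is the inverse range in lattice units. We set ${\bf K}(0)=0$, take $F_0\ge0$, and measure the interaction by its total strength $J=\sum_x{\bf K}(x)$.

Fix $\Lambda=1$ and any $0<C<C_{\rm cr}$. Let $\varphi=\sqrt C\,u$ be the ILM of Theorem 1, whose slope $N'$ is positive, and put

$$\chi=\frac{\|\varphi\|_1}{\sqrt{4\pi N'}} .$$

**Theorem 3.** *Fix $0<\eta<1/2$. For all sufficiently small $\beta$, the ILM persists for $0\le J\le1-\eta\chi\beta$ and satisfies (H). The derivative of its norm with respect to $\Lambda$ is*

$$N_J'=N'\left[1-\frac{\chi^2\beta^2}{(1-J)^2}\right]+o(1)\qquad(\beta\to0), \tag{17}$$

*uniformly in $J$. Consequently it is orbitally stable for $J\le1-(1+\eta)\chi\beta$, and unstable for $1-(1-\eta)\chi\beta\le J\le1-\eta\chi\beta$.*

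*Proof.* Let $\Delta=1-J\ge\eta\chi\beta$. The symbol of the linear part is

$$E_J(\theta)=E(\theta)-Jj(\theta),\qquad \theta\in[-\pi,\pi]^2.$$

Here $E\ge1$ is the short-range symbol, with $E=1+O(|\theta|^2)$, and $j$ is the Fourier transform of the kernel normalized to unit sum. Below, $c_1,c_2,\ldots$ are positive constants independent of $\beta$ and $J$.

We need three properties of $j$:

$$\int j^2\,d\theta=O(\beta^2),\qquad 1-j(\beta y)=(1+o(1))|y|^2+O(|y|^4),\qquad 1-j(\theta)\ge c_1\min\Big\{1,\frac{|\theta|^2}{\beta^2}\Big\}. \tag{18}$$

The first follows from Parseval's identity and Riemann sums. The second follows from Taylor's formula and Riemann sums, since $\int_0^\infty tK_0\,dt=1$ and $\int_0^\infty t^3K_0\,dt=4$. For the third, write $1-j$ as a weighted sum of the nonnegative terms $1-\cos\theta\cdot x$. Keep the sites with $|n|,|m|\le1/\beta$, whose weights are at least $c_2\beta^2$, and sum the resulting Dirichlet kernels.

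Since $E_J=(E-1)+\Delta+J(1-j)$, it follows that

$$E_J\ge c_3\left(\Delta+\min\{1,|\theta|^2/\beta^2\}\right).$$

For $l=1,2,3$, the multiplier $m_l=E_J^{-l}-E^{-l}$ therefore satisfies

$$|m_l|\le c_4|j|\quad(|\theta|\ge\beta),\qquad |m_l|\le c_4\big(\Delta+|\theta|^2/\beta^2\big)^{-l}\quad(|\theta|\le\beta). \tag{19}$$

In particular, $\int m_1^2$ and $\int|m_2|$ are both $O(\beta+\beta^2/\Delta)=O(\beta)$. Let $G_J$ and $G$ be the operators with symbols $1/E_J$ and $1/E$. We conclude that

$$\|G_J-G\|_{\ell^1\to\ell^2}\to0,\qquad \|G_J^2-G^2\|_{\ell^1\to\ell^\infty}\to0 .$$

The map $\varphi\mapsto\varphi^3$ is smooth from $\ell^2$ to $\ell^1$. The implicit function theorem therefore gives solutions $\varphi_J=G_J\varphi_J^3$, with $\varphi_J\to\varphi$ in $\ell^2$ uniformly in $J$.

The matrix elements of $G_J-G$ tend to zero uniformly. A Hilbert–Schmidt estimate then gives $Q_J\to Q$ in norm, so (H) persists. Also $G_J\varphi_J=G_J^2\varphi_J^3\to G\varphi$ in $\ell^\infty$, so $p_J\to p$ in $\ell^2$. Thus the second term in (16) converges to its short-range value.

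The first term in (16) is

$$\langle\varphi_J^3,G_J^3\varphi_J^3\rangle=\langle\varphi,G\varphi\rangle+\int m_3\,\big|\widehat{\varphi_J^3}\big|^2\frac{d\theta}{(2\pi)^2}+o(1).$$

By (18) and (19), the region $|\theta|\ge\beta$ contributes $O(\beta)$ to the integral. For $|\theta|\le\beta$, the transform $\widehat{\varphi_J^3}$ converges uniformly to $\sum\varphi^3$. This sum equals $\|\varphi\|_1$, because $E(0)=1$ and $\varphi>0$.

If $\Delta\ge\beta^{1/2}$, both the remaining integral and $\beta^2/\Delta^2$ are $O(\beta)$. If $\Delta<\beta^{1/2}$, substitute $\theta=\beta\Delta^{1/2}y$. Then $E_J/\Delta\to1+|y|^2$ by (18), and (19) justifies dominated convergence. In both cases the integral equals

$$\frac{\beta^2\|\varphi\|_1^2}{(2\pi)^2\Delta^2}\int_{\mathbb R^2}\frac{dy}{(1+|y|^2)^3}+o(1)=\frac{\beta^2\|\varphi\|_1^2}{8\pi\Delta^2}+o(1).$$

Substitution into (16) proves (17). ∎

The stability boundary in the $(C,F_0)$ plane, found numerically in Ref. [1], therefore has the long-range asymptotic form

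$$(F_0)_{\rm cr}=\frac{1-\chi\beta+o(\beta)}{\sum_{x\ne0}K_0(\beta|x|)} .$$

As a rough comparison, take the TA example of Ref. [1], with $C=\alpha=0.1$. Using the weak-coupling values $N'\approx1$ and $\|\varphi\|_1\approx(1+kC)^{3/2}$, and replacing the sum by $2\pi/\beta^2$, gives $(F_0)_{\rm cr}\approx0.013$. The value reported there is $0.01425$.

## IV. CONCLUSION

The loss of stability of the fundamental ILM has been established on the infinite triangular, square and honeycomb lattices. In an explicit range of couplings it occurs exactly once, at a nondegenerate minimum of the norm, and the three thresholds are ordered as found in Ref. [1]. The ordering depends on more than the coordination number, since lattices with $k=6$ can remain stable up to any prescribed coupling. A same-sign interaction of long range destabilizes the ILM when the band edge comes within $\chi\beta+o(\beta)$ of the soliton frequency.

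The enclosures are much wider than the numerical precision of Ref. [6], and nothing is asserted for $C>C_{\max}$. Proving instability throughout the remaining range, up to the continuum limit, is an open problem. Long-range interactions of the opposite sign and multi-site modes have not been treated.
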